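\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title{A short proof that the Donaldson geometric flow is a local smooth semiflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{corollary}[PARA]{Corollary}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{proposition}[PARA]{Proposition}
\newtheorem{remark}[PARA]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\om}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\dvol}{{\rm dvol}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}
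\def\Abs#1{\left|#1\right|}
\def\norm#1{\mathopen\|#1\mathclose\|}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krom's theorem that the Donaldson geometric flow of
symplectic forms on a closed four-manifold has unique short time solutions for
initial conditions in $B^{1,p}_2(M,\Lambda^2)$, $p>4$, that they are smooth for
positive time, and that they form a local smooth semiflow. The flow is written
as a heat equation in divergence form for closed two-forms. All assertions then
follow from one linear lemma and the inverse function theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a closed oriented four-manifold $M$ with a Riemannian metric $g$, volume
form $\dvol$ and Hodge operator $*$. Call a two-form $\rho$
\emph{nondegenerate} if $\rho\wedge\rho>0$ everywhere. To such a form one
attaches
\begin{equation}\label{eq:def}
u:=\frac{\rho\wedge\rho}{2\dvol},\qquad
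\Theta^\rho:=*\frac{\rho}{u}-\frac12\Abs{\frac{\rho}{u}}^2\rho,
\end{equation}
and the metric $g^\rho$ with volume form $\dvol$ whose Hodge operator acts on
one-forms by $*^\rho\lambda=u^{-1}\rho\wedge*(\rho\wedge\lambda)$. A path of
closed nondegenerate two-forms solves the Donaldson geometric flow if
\begin{equation}\label{eq:flow}
\p_t\rho=d*^\rho d\Theta^\rho.
\end{equation}
Donaldson~\cite{DON} obtained this equation from a hyperK\"ahler moment map. It
is a negative gradient flow of the energy $\int_M|\rho|^2/(2u)\,\dvol$, and it
was proposed as a way to decide whether the symplectic forms in a given
cohomology class make up a connected space. The geometry is explained by Krom
and Salamon in~\cite{KROMSAL}.

The local theory of~\eqref{eq:flow} is due to Krom~\cite{KROM}; see
also~\cite{KROM2}. Let $p>4$. Every symplectic form in the Besov space
$B^{1,p}_2$ is the initial condition of a unique short time solution in
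$W^{1,2}(I,L^p)\cap L^2(I,W^{2,p})$ (Theorem~\ref{thm:existence}). The solution
is smooth for $t>0$, and up to $t=0$ it is exactly as regular as its initial
condition permits (Theorem~\ref{thm:regularity}). Critical points of class
$W^{1,p}$ are smooth (Theorem~\ref{thm:critical}). Solutions depend smoothly on
their initial conditions and form a local semiflow
(Theorem~\ref{thm:semiflow}), and a symplectic form compatible with $g$ attracts
the nearby forms in its class (Corollary~\ref{cor:stable}). We prove all of
these statements, without using any result of~\cite{KROM,KROM2}. One sentence
in~\cite{KROM} also claims joint smoothness in time and initial condition at
$t=0$. That claim is false, see Remark~\ref{rmk:zero}.

The proofs in~\cite{KROM} treat the three problems separately. Regularity comes
from inverting the map $\rho\mapsto\rho^+/u$, computing the evolution of
$\rho^+/u$, and bootstrapping between the two unknowns. Existence comes from
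quadratic estimates and a contraction. The semiflow property needs a further
duality argument for the linearized equation. None of these steps is needed
here. In section~\ref{sec:equation} we observe that~\eqref{eq:flow} is the
equation
$$
\p_t\rho=d\big(G^{ij}\iota(\p_i)\nabla_j\rho\big),\qquad
(G^{ij})=(g^{k\ell}\rho_{ik}\rho_{j\ell})^{-1}.
$$
This has two consequences. The nonlinearity is $d$ applied to a product in the
Banach algebra $W^{1,p}$, so it requires no estimates of its own. Moreover, the
straight line from $G$ to $g^{-1}$ deforms the equation into the Hodge heat
equation without leaving the closed forms, so no gauge fixing is required. In
section~\ref{sec:F} we deduce that the map which sends a path to its error term
in~\eqref{eq:flow} and its initial value is a diffeomorphism onto an open set.
Regularity (section~\ref{sec:regularity}), existence (section~\ref{sec:ste}) and
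the semiflow property (section~\ref{sec:semiflow}) are read off from this. The
appendix lists the standard facts we use. The only parabolic $L^p$ estimate
among them is the one for the heat equation on $\R^4$.

Several ingredients are borrowed. The derivative of $\Theta$ was computed
in~\cite{KROMSAL}, and the leading term of the linearized flow, as well as the
choice of function spaces, are in~\cite{KROM}. The explicit formula for $g^\rho$
appears, for example, in He~\cite{HE}. Other flows that are parabolic only along
closed forms have been treated by the Nash--Moser theorem~\cite{BV,BX}, by a
linear theory for closed forms~\cite{XY}, and by adding a gauge term~\cite{HE}.
The use of maximal regularity for quasilinear equations follows Cl\'ement and
Li~\cite{CL} and Angenent~\cite{ANG}. Cutting off the error term near $t=0$ is a
device of Hamilton~\cite{HAM}. Obtaining regularity from smooth dependence on
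parameters is Angenent's idea~\cite{ANG}; for its versions with diffeomorphisms
see~\cite{EPS,EP,SHAO}.

\medskip\noindent{\bf Notation and Conventions.}
Throughout, $4<p<\infty$ and $I=[0,T]$. We write $\nabla$ for the Levi-Civita
connection of $g$ and $\Delta=dd^*+d^*d$, and we sum over repeated indices. For
integers $k\ge1$ the Besov space is the real interpolation space
$B^{k,p}_2=(W^{k-1,p},W^{k+1,p})_{1/2,2}$. Define Banach spaces of closed
two-forms by
\begin{align*}
\sX&:=\{w\in W^{1,2}(I,L^p)\cap L^2(I,W^{2,p})\,|\,dw=0\},\\
\sY&:=\{f\in L^2(I,L^p)\,|\,df=0\},\\
\sZ&:=\{w\in B^{1,p}_2\,|\,dw=0\}.
\end{align*}
Then $\sZ\subset W^{1,p}\subset C^0$ and $\sX\subset C^0(I,\sZ)$ by
Proposition~\ref{prop:facts}. Hence the set $\sS\subset\sZ$ of nondegenerate
forms is open, and so is the set $\sU\subset\sX$ of paths in $\sS$. The forms in
$\sS$ with cohomology class $a$ make up $\sS_a$. A \emph{solution on $I$} is an
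element of $\sU$ that satisfies~\eqref{eq:flow}. In particular $1/u$ is bounded
along a solution, as it is in the proofs of~\cite{KROM}.

\section{The Evolution Equation}\label{sec:equation}

A nondegenerate two-form $\rho$ determines a metric and a dual metric,
$$
h^\rho(X,Y):=\inner{\iota(X)\rho}{\iota(Y)\rho},\qquad G^\rho:=(h^\rho)^{-1}.
$$
For any section $G$ of $TM\otimes TM$ and any two-form $w$ put
$$
\delta_Gw:=-G^{ij}\iota(\p_i)\nabla_jw.
$$
For $G=g^{-1}$ this is $d^*w$.

\begin{theorem}[{\bf Divergence Form}]\label{thm:div}
\smallskip\noindent{\bf (i)}
If $\rho\in W^{1,p}$ is closed and nondegenerate, then
$*^\rho d\Theta^\rho=-\delta_{G^\rho}\rho$. Thus~\eqref{eq:flow} is the equation
\begin{equation}\label{eq:div}
\p_t\rho+d\delta_{G^\rho}\rho=0.
\end{equation}

\smallskip\noindent{\bf (ii)}
There is a constant $c=c(g)$ such that, for $G\in W^{1,p}$ and closed
$w\in W^{2,p}$,
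\begin{equation}\label{eq:weitz}
\Abs{d\delta_Gw+G^{ij}\nabla_i\nabla_jw}\le c\big(|\nabla G||\nabla w|+|G||w|\big).
\end{equation}
\end{theorem}

\begin{proof}
We prove (i). At a given point choose a positive orthonormal coframe in which
$\rho=\alpha e^{12}+\beta e^{34}$ with $\alpha,\beta>0$. Then $u=\alpha\beta$
and $h^\rho={\rm diag}(\alpha^2,\alpha^2,\beta^2,\beta^2)$. The formula for
$*^\rho$ on one-forms gives $*^\rho e^i=(\beta/\alpha)*e^i$ for $i=1,2$ and
$*^\rho e^i=(\alpha/\beta)*e^i$ for $i=3,4$. Therefore $g^\rho=h^\rho/u$.

We claim that the derivative of the fibrewise map $\rho\mapsto\Theta^\rho$ is
\begin{equation}\label{eq:dTheta}
\Theta'(\rho)w=\frac{*^\rho w}{u}-\kappa w,\qquad
\kappa:=\frac12\Abs{\frac\rho u}^2=\frac{\alpha^{-2}+\beta^{-2}}2.
\end{equation}
In the directions $w=e^{13},e^{14},e^{23},e^{24}$ the derivatives of $u$ and
$|\rho|^2$ vanish and $*^\rho w=*w$, so~\eqref{eq:dTheta} holds. For $w=e^{12}$
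differentiate $\Theta^\rho=\alpha^{-1}e^{12}+\beta^{-1}e^{34}-\kappa\rho$ with
respect to $\alpha$. The result is $\alpha^{-3}\beta e^{34}-\kappa e^{12}$, and
this agrees with~\eqref{eq:dTheta} because
$*^\rho e^{12}=(\beta/\alpha)^2e^{34}$. The case $w=e^{34}$ is symmetric.

The map $\Theta$ commutes with parallel transport, so
$\nabla_j\Theta^\rho=\Theta'(\rho)\nabla_j\rho$. As $d=dx^j\wedge\nabla_j$ and
$d\rho=0$, it follows that
$$
d\Theta^\rho=u^{-1}dx^j\wedge*^\rho\nabla_j\rho.
$$
Every metric in dimension four satisfies $*(\xi\wedge*w)=\iota(\xi^\sharp)w$ for
one-forms $\xi$ and two-forms $w$. Apply this to $g^\rho$ and use
$u^{-1}(g^\rho)^{-1}=G^\rho$. This proves~(i).

We prove (ii). Since
$dx^k\wedge\iota(\p_i)\eta=\delta^k_i\eta-\iota(\p_i)(dx^k\wedge\eta)$, we have
\begin{align*}
-d\delta_Gw&=G^{ij}\nabla_i\nabla_jw
-G^{ij}\iota(\p_i)\big(dx^k\wedge\nabla_k\nabla_jw\big)\\
&\qquad+(\nabla_kG^{ij})\,dx^k\wedge\iota(\p_i)\nabla_jw.
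\end{align*}
Up to a curvature term of order zero in $w$, the form
$dx^k\wedge\nabla_k\nabla_jw$ equals $\nabla_jdw=0$. This proves~(ii).
\end{proof}

\section{The Map \texorpdfstring{$\sF$}{F}}\label{sec:F}

Define
$$
\sF:\sU\to\sY\times\sZ,\qquad
\sF(\rho):=\big(\p_t\rho+d\delta_{G^\rho}\rho,\ \rho(0)\big).
$$
A path $\rho\in\sU$ is a solution with initial condition $\rho_0$ exactly when
$\sF(\rho)=(0,\rho_0)$.

\begin{theorem}[{\bf The Map $\sF$}]\label{thm:F}
For every $T>0$ the map $\sF$ is a smooth diffeomorphism from $\sU$ onto an open
subset of $\sY\times\sZ$.
\end{theorem}

The proof, on page~\pageref{proof:F}, rests on the following linear lemma.

\begin{lemma}[{\bf The Linear Equation}]\label{lem:linear}
Let $G\in C^0(I,W^{1,p})$ be a path of symmetric positive definite sections of
$TM\otimes TM$, and let $b\in L^2(I,W^{1,p})$ be a path of sections of
${\rm Hom}(\Lambda^2,\Lambda^1)$. Put
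$$
Lw:=\p_tw+d(\delta_Gw+bw).
$$
Then $w\mapsto(Lw,w(0))$ is an isomorphism from $\sX$ to $\sY\times\sZ$.
\end{lemma}

\begin{proof}
The operator is bounded by Lemma~\ref{lem:products}. Evaluation at $t=0$ maps
$\sX$ onto $\sZ$, so it suffices to show that $L$ maps
$\sX_0:=\{w\in\sX\,|\,w(0)=0\}$ bijectively to $\sY$. For $0\le s\le1$ put
\begin{gather*}
G_s:=(1-s)g^{-1}+sG,\qquad P_s:=\p_t-G_s^{ij}\nabla_i\nabla_j,\\
L_sw:=\p_tw+d(\delta_{G_s}w+sbw).
\end{gather*}
Each $L_s$ maps $\sX_0$ to $\sY$, we have $L_1=L$, and $L_0=\p_t+\Delta$ on
closed forms. Let $\norm{w}_\tau$ be the $\sX$-norm of the restriction of $w$ to
$[0,\tau]$. The constants below are independent of $s$, of $\tau\in(0,T]$ and of
$w\in\sX_0$.

\smallskip\noindent\emph{Step 1.}
$\norm{w}_\tau\le c\big(\norm{P_sw}_{L^2([0,\tau],L^p)}+\norm{w}_{L^2([0,\tau],W^{1,p})}\big)$.

Cover $M$ by finitely many charts, each relatively compact in a larger chart. In
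these charts the matrices $G_s(t,x)$ stay in a compact set of positive definite
matrices. By a linear change of variables, the heat estimate~\eqref{eq:heat}
holds with a single constant $c_0$ for all operators
$\p_t-\bar G^{ij}\p_i\p_j$ with $\bar G$ in this set. Choose a finite smooth
partition of unity $\{\beta_\nu\}$ on $I\times M$ such that each $\beta_\nu$ is
supported over one chart and every $G_s$ oscillates by at most $1/(2c_0)$ on its
support. Let $v$ be a coefficient of $\beta_\nu w$ in that chart. Freezing $G_s$
at a point of the support gives
$$
\norm{\p_tv}+\norm{\p^2v}\le
c_0\norm{\p_tv-G_s^{ij}\p_i\p_jv}+\tfrac12\norm{\p^2v},
$$
with norms in $L^2([0,\tau],L^p)$. The function $\p_tv-G_s^{ij}\p_i\p_jv$
differs from the corresponding coefficient of $\beta_\nu P_sw$ by at most
$c(|w|+|\nabla w|)$. Absorb the term $\frac12\norm{\p^2v}$ and sum over $\nu$.

\smallskip\noindent\emph{Step 2.}
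$\norm{w}_{\sX}\le c\norm{L_sw}_{\sY}$.

The embedding $W^{2,p}\subset C^1$ is compact, so for every $\eps>0$ we have
$\norm{w}_{C^1}\le\eps\norm{w}_{W^{2,p}}+c_\eps\norm{w}_{W^{1,p}}$. Since $w$ is
closed, \eqref{eq:weitz} applies and gives, for almost every $t$,
\begin{align*}
\norm{L_sw-P_sw}_{L^p}
&\le c\norm{w}_{C^1}+c\norm{b}_{W^{1,p}}\norm{w}_{W^{1,p}}\\
&\le c\eps\norm{w}_{W^{2,p}}+c'_\eps\big(1+\norm{b}_{W^{1,p}}\big)\norm{w}_{W^{1,p}}.
\end{align*}
Insert this into Step~1 and take $\eps$ small. With
$\norm{w(t)}_{W^{1,p}}\le c\norm{w}_t$ from~\eqref{eq:trace} we obtain
$$
\norm{w}_\tau^2\le c\norm{L_sw}_\sY^2
+c\int_0^\tau\big(1+\norm{b(t)}^2_{W^{1,p}}\big)\norm{w}_t^2\,dt.
$$
The weight is integrable, so Gronwall's inequality proves Step~2.

\smallskip\noindent\emph{Step 3.} $L:\sX_0\to\sY$ is bijective.

By Step~2 each $L_s$ is injective with closed image. If $f$ is a smooth path of
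closed forms, then $w(t)=\int_0^te^{-(t-t')\Delta}f(t')\,dt'$ is smooth and
closed, and $L_0w=f$. Such paths $f$ are dense in $\sY$, so $L_0$ is bijective.
The estimate of Step~2 is uniform in $s$, so $L_1$ is bijective by the method of
continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]\label{proof:F}
By Lemma~\ref{lem:products} the map $\rho\mapsto G^\rho$ is smooth from $\sU$ to
$C^0(I,W^{1,p})$, and $(G,\rho)\mapsto\delta_G\rho$ is a bounded bilinear map
from $C^0(I,W^{1,p})\times\sX$ to $L^2(I,W^{1,p})$. Hence $\sF$ is smooth.

Let $h(\cdot,\cdot)$ be the symmetric bilinear map with $h(\rho,\rho)=h^\rho$.
Given $\rho_1,\rho_2\in\sU$, define
$$
Q(w):=-G^{\rho_1}\,h(\rho_1+\rho_2,w)\,G^{\rho_2},\qquad
bw:=\delta_{Q(w)}\rho_2
$$
for two-forms $w$. Then $Q(\rho_1-\rho_2)=G^{\rho_1}-G^{\rho_2}$. Moreover
$b\in L^2(I,W^{1,p})$, because $b$ is a contraction of $\nabla\rho_2$ with a
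tensor in $C^0(I,W^{1,p})$. Let $A_{\rho_1,\rho_2}$ be the isomorphism of
Lemma~\ref{lem:linear} for this $b$ and $G=G^{\rho_1}$. Then
$$
\sF(\rho_1)-\sF(\rho_2)=A_{\rho_1,\rho_2}(\rho_1-\rho_2).
$$
Hence $\sF$ is injective, and its derivative $d\sF(\rho)=A_{\rho,\rho}$ is
invertible at every point. The inverse function theorem completes the proof.
\end{proof}

\section{Regularity}\label{sec:regularity}

Pulling back a solution by a diffeomorphism gives a solution for the pulled back
metric. Smooth dependence on the metric therefore yields derivatives in space,
and the equation then yields derivatives in time.

\begin{theorem}[{\bf Flow Lines}]\label{thm:regularity}
Let $\rho$ be a solution on $I$ with initial condition $\rho_0$.

\smallskip\noindent{\bf (i)}
$\rho$ is smooth on $(0,T]\times M$.

\smallskip\noindent{\bf (ii)}
For every integer $k\ge1$,
$$
\rho_0\in B^{k,p}_2\qquad\Longleftrightarrow\qquad
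\rho\in\bigcap_{0\le2r\le k+1}W^{r,2}(I,W^{k+1-2r,p}).
$$
In particular, if $\rho_0$ is smooth then $\rho$ is smooth on $I\times M$.
\end{theorem}

A solution for the exponent $p$ is also a solution for each $p'\in(4,p)$. So
(ii) holds with $p'$ in place of $p$, which is the form in which it is stated
in~\cite[Theorem~4.5]{KROM}. We first deal with the derivatives in space.

\begin{lemma}[{\bf Space Derivatives}]\label{lem:space}
Let $\rho$ be a solution on $I$ and let $m\ge0$ be an integer. Then
$\rho\in W^{1,2}([\eps,T],W^{m,p})$ for $0<\eps<T$. If $\rho_0\in B^{m+1,p}_2$,
then $\rho\in W^{1,2}(I,W^{m,p})\cap L^2(I,W^{m+2,p})$.
\end{lemma}

\begin{proof}
Put $\chi(t):=t$ for the first assertion and $\chi(t):=1$ for the second. Fix
$x_0\in M$ and smooth vector fields $X_1,\dots,X_4$ on $M$ that are the
coordinate vector fields of a chart near $x_0$. For $s\in\R^4$ let $\psi_{s,t}$
be the time-$\chi(t)$ map of the vector field $X_s:=s^iX_i$. The formulas
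$$
(\Psi_s\sigma)(t):=\psi_{s,t}^*\sigma(t),\qquad
\Psi_s(f,\sigma_0):=(\Psi_sf,\psi_{s,0}^*\sigma_0)
$$
define bijections of $\sU$ and of $\sY\times\sZ$. Write
$D_g(\sigma):=\delta_{G^\sigma}\sigma$ to display the dependence on the
background metric, and define
$$
\sF_s(\sigma):=\Big(\p_t\sigma+d\big(D_{\psi_{s,t}^*g}(\sigma)
-\chi'(t)\iota(X_s)\sigma\big),\ \sigma(0)\Big).
$$
Then $\sF_0=\sF$. The metric $\psi_{s,t}^*g$ and its connection are smooth in
$(s,t,x)$. So Lemma~\ref{lem:products} shows, as for $\sF$, that
$(s,\sigma)\mapsto\sF_s(\sigma)$ is a smooth map $\R^4\times\sU\to\sY\times\sZ$.
Naturality of $D$ and Cartan's formula give
$$
\sF_s\circ\Psi_s=\Psi_s\circ\sF.
$$
In particular $\sF_s$ is injective and
$\sF_s(\Psi_s\rho)=(0,\psi_{s,0}^*\rho_0)$.

The map $s\mapsto\psi_{s,0}^*\rho_0\in\sZ$ is of class $C^m$. For $\chi(t)=t$ it
is constant. For $\chi(t)=1$ the claim is clear if $\rho_0$ is smooth. It
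extends to $\rho_0\in B^{m+1,p}_2$ by density, since for $|\alpha|\le m$ the
operator $\p_s^\alpha\psi_{s,0}^*$ is a differential operator of order at most
$m$ followed by a pullback, and so is bounded from $B^{m+1,p}_2$ to $B^{1,p}_2$,
locally uniformly in $s$.

Since $d\sF(\rho)$ is invertible, the implicit function theorem provides a $C^m$
family $\sigma_s\in\sU$, for small $s$, with
$\sF_s(\sigma_s)=(0,\psi_{s,0}^*\rho_0)$. By injectivity $\sigma_s=\Psi_s\rho$.
Near $x_0$ the coefficients of this path are $\rho_{ij}(t,x+\chi(t)s)$.
Therefore, for $|\alpha|\le m$, the distribution
$\chi^{|\alpha|}\p_x^\alpha\rho$ agrees near $x_0$ with
$\p_s^\alpha\sigma_s|_{s=0}\in\sX$. As $x_0$ was arbitrary, both assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Let $J\subset I$ be a compact interval and $r,\ell\ge1$. Then
\begin{equation}\label{eq:time}
\rho\in W^{r,2}(J,W^{\ell+1,p})\quad\Longrightarrow\quad
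\rho\in W^{r+1,2}(J,W^{\ell-1,p}).
\end{equation}
Indeed, by Lemma~\ref{lem:products} the algebra $W^{r,2}(J,W^{\ell,p})$ contains
$G^\rho$ and $\nabla\rho$, hence also $\delta_{G^\rho}\rho$, and
$\p_t\rho=-d\delta_{G^\rho}\rho$.

Lemma~\ref{lem:space} and induction on $r$ by~\eqref{eq:time} now prove (i) and,
with $m=k-1$, the implication from left to right in (ii). The converse is the
trace theorem, Proposition~\ref{prop:facts}~(ii).
\end{proof}

\begin{theorem}[{\bf Critical Points}]\label{thm:critical}
Let $\rho\in W^{1,p}$ be closed and nondegenerate, and suppose that
$d*^\rho d\Theta^\rho=0$ in the sense of distributions. Then $\rho$ is smooth.
\end{theorem}

\begin{proof}
It suffices to show that $\rho\in W^{2,p}$, for then the constant path $\rho$ is
a solution and Theorem~\ref{thm:regularity}~(i) applies. Put $G:=G^\rho$, so that
$d\delta_G\rho=0$. Lemma~\ref{lem:linear} provides $v\in\sX$ with
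$\p_tv+d\delta_Gv=\rho$ and $v(0)=0$. The path $t\rho$ is a weak solution of the
same problem, and we show that $v=t\rho$.

Let $z$ be a smooth closed two-form, and define $q\in(2,4)$ by
$\frac1p+\frac1q=\frac12$. By~\eqref{eq:weitz}, integration by parts and
H\"older's inequality, there is a $\mu>0$ such that
\begin{align*}
\inner{\delta_Gz}{d^*z}_{L^2}=\inner{d\delta_Gz}{z}_{L^2}
&\ge\mu\norm{\nabla z}_{L^2}^2
-c\norm{\nabla G}_{L^p}\norm{\nabla z}_{L^2}\norm{z}_{L^q}-c\norm{z}_{L^2}^2\\
&\ge-c'\norm{z}_{L^2}^2.
\end{align*}
The last step uses
$\norm{z}_{L^q}\le\eps\norm{\nabla z}_{L^2}+c_\eps\norm{z}_{L^2}$, which holds
because the embedding $W^{1,2}\subset L^q$ is compact. By density,
$\inner{\delta_Gz}{d^*z}_{L^2}\ge-c'\norm{z}^2_{L^2}$ for all closed
$z\in W^{1,p}$.

Now take $z:=v-t\rho\in W^{1,2}(I,L^p)\cap C^0(I,W^{1,p})$. It is closed and
satisfies $\p_tz=-d\delta_Gz$ weakly. Hence
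$$
\frac12\frac d{dt}\norm{z}_{L^2}^2=-\inner{\delta_Gz}{d^*z}_{L^2}\le c'\norm{z}_{L^2}^2.
$$
Since $z(0)=0$, we get $z=0$. Thus $t\rho\in\sX$, and so $\rho\in W^{2,p}$.
\end{proof}

\section{Local Existence}\label{sec:ste}

Existence follows because the image of $\sF$ is open, and uniqueness because
$\sF$ is injective.

\begin{theorem}[{\bf Short Time Existence}]\label{thm:existence}
For every $\rho_0\in\sS_a$ there are a $T>0$ and a solution $\rho$ on $[0,T]$
with $\rho(0)=\rho_0$. On any interval $[0,T]$ there is at most one such
solution, and it stays in $\sS_a$.
\end{theorem}

\begin{proof}
Choose any path $\bar\rho\in\sX$ with $\bar\rho(0)=\rho_0$. It is continuous on
$I\times M$, so after shortening $I$ it lies in $\sU$. Write
$\sF(\bar\rho)=(f,\rho_0)$. Let $f_\eps$ be zero on $[0,\eps]$ and equal to $f$
on $(\eps,T]$. Then $f_\eps\to f$ in $\sY$ as $\eps\to0$. By
Theorem~\ref{thm:F}, for small $\eps$ there is a $\rho\in\sU$ with
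$\sF(\rho)=(f_\eps,\rho_0)$. Its restriction to $[0,\eps]$ is a solution.
Uniqueness holds because $\sF$ is injective. The cohomology class is constant
because $\p_t\rho$ is exact.
\end{proof}

\section{Semiflow}\label{sec:semiflow}

For $T>0$ let $\sS^T\subset\sS$ be the set of initial conditions whose solution
exists on $[0,T]$, and put $\sS^0:=\sS$. Define
$$
\sD:=\{(t,\rho_0)\,|\,t\ge0,\ \rho_0\in\sS^t\},\qquad
\Phi:\sD\to\sS,\qquad\Phi^t(\rho_0):=\rho(t),
$$
where $\rho$ is the solution with initial condition $\rho_0$. By
Theorem~\ref{thm:existence} each $\Phi^t$ preserves cohomology classes. Since
$\sS_a$ is open in a closed affine subspace of $\sZ$, the next theorem also
holds with $\sS_a$ in place of $\sS$.

\begin{theorem}[{\bf Semiflow}]\label{thm:semiflow}
\smallskip\noindent{\bf (i)}
The sets $\sS^T$, $T>0$, are open and cover $\sS$. The map $\rho_0\mapsto\rho$
is smooth from $\sS^T$ to $\sX$, and hence to $C^0([0,T],\sZ)$.

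\smallskip\noindent{\bf (ii)}
$\sD$ is open in $[0,\infty)\times\sS$ and $\Phi$ is continuous. For
$t,t'\ge0$ we have $\Phi^{t+t'}=\Phi^t\circ\Phi^{t'}$, with equal domains.

\smallskip\noindent{\bf (iii)}
$\Phi$ is smooth on $\sD\cap\{t>0\}$.
\end{theorem}

\begin{proof}
The set $\sS^T$ consists of those $\rho_0$ for which $(0,\rho_0)$ is in the
image of $\sF$, and the solution is $\sF^{-1}(0,\rho_0)$. So (i) follows from
Theorems~\ref{thm:F} and~\ref{thm:existence}.

We prove (ii). Restrictions, time translates and concatenations of solutions are
solutions, so the semigroup law follows from uniqueness. If $(t,\rho_0)\in\sD$,
then Theorem~\ref{thm:existence} continues the solution to a time $T>t$. By (i)
the set $[0,T)\times\sS^T\subset\sD$ is a neighborhood of $(t,\rho_0)$ on which
$\Phi$ is continuous.

We prove (iii). For $\lambda>0$ we have $G^{\lambda\rho}=\lambda^{-2}G^\rho$.
Hence, by~\eqref{eq:div}, a path $\rho$ is a solution on $[0,t]$ if and only if
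$\tau\mapsto t^{-1/2}\rho(t\tau)$ is a solution on $[0,1]$. Therefore
$$
\Phi^t(\rho_0)=\sqrt t\;\Phi^1\big(\rho_0/\sqrt t\big),
$$
and $\Phi^1$ is smooth by (i).
\end{proof}

Now suppose that $\om$ is a symplectic form compatible with $g$, so that
$*\om=\om$ and $|\om|^2=2$. It is the absolute minimum of the energy in its
cohomology class~\cite{KROMSAL}.

\begin{corollary}[{\bf Stability}]\label{cor:stable}
There is a neighborhood of $\om$ in $\sS_{[\om]}$ such that every solution
starting in it exists for all time and converges exponentially to $\om$ in
$B^{1,p}_2$.
\end{corollary}

\begin{proof}
We have $\Theta^\om=0$ and $g^\om=g$, and $\Theta'(\om)w=*w-w$
by~\eqref{eq:dTheta}. So $\om$ is stationary, and the linearization
of~\eqref{eq:flow} at $\om$ in a closed direction $w$ is
$\p_tw=d*d*w=-\Delta w$. Hence $d\Phi^t(\om)=e^{-t\Delta}$. Let $\mu>0$ be the
first nonzero eigenvalue of $\Delta$ on two-forms. Since $e^{-\Delta}$ is
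bounded from $L^2$ to $B^{1,p}_2$, exact forms $w\in\sZ$ satisfy
$$
\norm{e^{-T\Delta}w}_\sZ\le ce^{-\mu T}\norm{w}_\sZ,\qquad T\ge1.
$$
Fix $T\ge1$ with $ce^{-\mu T}\le\frac14$. By Theorem~\ref{thm:semiflow}~(i),
every $\rho_0$ in a small ball about $\om$ in $\sS_{[\om]}$ lies in $\sS^T$ and
satisfies
$$
\norm{\Phi^T(\rho_0)-\om}_\sZ\le\tfrac12\norm{\rho_0-\om}_\sZ,\qquad
\sup_{0\le t\le T}\norm{\Phi^t(\rho_0)-\om}_\sZ\le c'\norm{\rho_0-\om}_\sZ.
$$
Iterating these inequalities proves the corollary.
\end{proof}

\begin{remark}\label{rmk:zero}\rm
The proof of \cite[Theorem~6.1]{KROM} concludes with part (i) of
Theorem~\ref{thm:semiflow}. The text preceding that theorem says that $\Phi$ is
jointly smooth up to $t=0$. This cannot hold. If $\Phi$ were of class $C^2$ near
$(0,\om)$ in $[0,\infty)\times\sS_{[\om]}$, then
$t\mapsto d\Phi^t(\om)w=e^{-t\Delta}w$ would be differentiable in $\sZ$ at $t=0$
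for every exact $w\in\sZ$. Then $\Delta w\in W^{1,p}$, and so $w\in W^{3,p}$.
But the inclusion of the exact forms of class $W^{3,p}$ into those of class
$B^{1,p}_2$ is compact, and hence is not surjective.
\end{remark}

\appendix
\section{Sobolev Spaces}\label{app:sobolev}

Besides the Sobolev and Rellich embeddings and the smoothing property of
$e^{-t\Delta}$, we have used the following classical results.

\begin{proposition}[{\bf Linear Theory}]\label{prop:facts}
\smallskip\noindent{\bf (i)}
There is a constant $c=c(p)$ such that, for all $\tau>0$ and all
$v\in W^{1,2}([0,\tau],L^p(\R^4))\cap L^2([0,\tau],W^{2,p}(\R^4))$ with
$v(0)=0$,
\begin{equation}\label{eq:heat}
\norm{\p_tv}+\norm{\p^2v}\le c\,\norm{\p_tv-\textstyle\sum_i\p_i^2v},
\end{equation}
where the norms are those of $L^2([0,\tau],L^p(\R^4))$.

\smallskip\noindent{\bf (ii)}
For $k\ge1$ the space $W^{1,2}(I,W^{k-1,p})\cap L^2(I,W^{k+1,p})$ embeds
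continuously in $C^0(I,B^{k,p}_2)$, and evaluation at $t=0$ maps it onto
$B^{k,p}_2$. Smooth forms are dense in $B^{k,p}_2$, and $B^{k,p}_2$ embeds
continuously in $W^{k,p}$.

\smallskip\noindent{\bf (iii)}
The $L^2$-orthogonal projection $\Pi$ onto the closed two-forms is bounded on
$W^{k,p}$ for every $k\ge0$.
\end{proposition}

\begin{proof}
For (i) see~\cite{HP}; the constant is independent of $\tau$ by scaling. For
(ii) see \cite[Section~III.4.10]{AMANN} and~\cite{TRIEBEL}; the last embedding
uses $p\ge2$. Part (iii) is Hodge theory in $L^p$, see~\cite{SCHWARZ}.
\end{proof}

Applying $\Pi$ shows that evaluation at $t=0$ maps $\sX$ onto $\sZ$, that smooth
paths of closed forms are dense in $\sY$, and that smooth closed forms are dense
among the closed forms in $W^{1,p}$. If $w\in\sX$ and $w(0)=0$, extend
$w|_{[0,t]}$ to $[0,2T]$ by reflecting at $t$ and then by zero. Part (ii) gives
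\begin{equation}\label{eq:trace}
\norm{w(t)}_{W^{1,p}}\le
c\big(\norm{\p_tw}_{L^2([0,t],L^p)}+\norm{w}_{L^2([0,t],W^{2,p})}\big)
\end{equation}
with $c$ independent of $t\in I$.

\begin{lemma}[{\bf Products and Inverses}]\label{lem:products}
Let $\sA$ stand for tensor fields of class $C^0(I,W^{\ell,p})$ or
$W^{r,2}(I,W^{\ell,p})$, where $r,\ell\ge1$. Pointwise products are bounded
bilinear maps
$$
\sA\times\sA\to\sA,\qquad C^0(I,W^{1,p})\times L^2(I,W^{1,p})\to L^2(I,W^{1,p}).
$$
If $h\in\sA$ is a path of metrics, then $h^{-1}\in\sA$, and the map
$h\mapsto h^{-1}$ is smooth.
\end{lemma}

\begin{proof}
The space $W^{\ell,p}$ is a Banach algebra because $\ell p>4$. In each term of
the Leibniz formula for $\p_t^r$, one factor carries fewer than $r$ time
derivatives and so is continuous in time with values in $W^{\ell,p}$. This
proves the assertion about products.

Regard $h$ as an endomorphism of $TM$, and recall that inversion is smooth on
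the invertible elements of any Banach algebra. The identity
$\nabla(h^{-1})=-h^{-1}(\nabla h)h^{-1}$ and induction on $\ell$ show that
$h(t)^{-1}\in W^{\ell,p}$ for each $t$. Hence $h^{-1}\in C^0(I,W^{\ell,p})$. The
identity $\p_t(h^{-1})=-h^{-1}(\p_th)h^{-1}$ and induction on $r$ then show that
$h^{-1}\in\sA$. So $h$ is invertible in the Banach algebra $\sA$, and the last
assertion follows.
\end{proof}

\end{document}
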